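\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\te}{\widetilde{\eta}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Time-uniform particle approximation of branching intensity measures across the critical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the particle approximation, due to Caron, Del Moral, Doucet and Pace, of the intensity measures of a spatial branching process with spontaneous births. Their time-uniform estimates require strong mixing and a potential that equals one or stays on one side of one. For time homogeneous models we remove the restriction on the potential, with constants that remain bounded across the critical threshold. Strong mixing is replaced by spectral gap and Lyapunov conditions, and uniformly subcritical models need no mixing at all. We obtain the optimal error $N^{-1/2}$, a bias of order $N^{-1}$, and a time-uniform Berry--Esseen theorem. The latter proves a conjecture of these authors for the normalized measures; for the total mass the conjecture holds below the threshold and generically fails otherwise. For time-varying strongly mixing models we give a deterministic criterion for uniform convergence, which is sufficient and, for nondegenerate models, necessary.
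\end{abstract}

\section{Introduction}

The intensity measure of a population of targets that move, die, spawn and receive spontaneous births solves an affine equation $\gamma_n=\gamma_{n-1}Q_n+\mu_n$. This is the prediction step of Mahler's PHD filter \cite{mahler}. A tracker runs for a long time with a fixed number $N$ of particles, so one wants error estimates that do not deteriorate with time.

Caron, Del Moral, Doucet and Pace \cite{cddp} designed a mean field scheme for this equation. Their Theorem 3.2 bounds the $\mathbb{L}_r$ error of the normalized measures by $C/\sqrt N$, uniformly in time, for homogeneous strongly mixing models whose mean offspring number $G$ satisfies $G=1$, $\sup G<1$ or $\inf G>1$. They also prove a central limit theorem at fixed time and conjecture that it has a uniform version. The companion article \cite{cdpv} derives uniform estimates for nonlinear flows from their exponential stability. Neither covers a critical model with nonconstant $G$. In that case the flow relaxes only at rate $1/n$, and the particle mass, which drives the algorithm, loses its relative accuracy once $n$ exceeds $N$.

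More is known without births, when the equation is a Feynman--Kac flow. Uniform error, bias and concentration bounds hold under uniform stability \cite{fk,dmrio,jr}. On noncompact spaces there are uniform bounds on the asymptotic variance \cite{whiteley,dmo}, uniform $\mathbb{L}_r$ estimates under Lyapunov conditions \cite{cdm}, and recent bounds over whole trajectories with logarithmic factors \cite{dg}. A Berry--Esseen theorem at fixed time is proved in \cite{dt}, and the behavior of the mass for $n$ proportional to $N$ is described in \cite{bdd}. To our knowledge, the uniform Berry--Esseen theorem below is new even without births.

This article has two aims. The first is to treat the whole range of potentials in homogeneous models, without strong mixing. The relative error of the mass is governed by the mean age of the population, whereas its effect on the normalized measure is governed by the share of young individuals. The product of these two quantities is bounded, whatever the growth rate. The second aim is to decide which time-varying models admit uniform convergence. We show that sampling noise acts as an extra killing at a rate of order $1/N$, so that the answer depends on the sensitivity of the exact flow to such a killing.

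Section~\ref{smodel} describes the model and Section~\ref{sres} states the results. Sections~\ref{ssg} and~\ref{spart} contain the deterministic and the stochastic analysis of homogeneous models. Section~\ref{svar} treats time-varying models and concentration, and ends with counterexamples. As in \cite{cddp}, there is no observation process.

\section{Branching intensity measures and their particle approximation}\label{smodel}

\subsection{Intensity measures}

Let $E_n$ be measurable spaces, $G_n\ge0$ bounded functions on $E_n$, $M_n$ Markov kernels from $E_{n-1}$ to $E_n$, and $\mu_n$ finite measures on $E_n$. We consider
\begin{equation}\label{flow}
\gamma_n=\gamma_{n-1}Q_n+\mu_n,\qquad \gamma_0=\mu_0\neq0,\qquad Q_n(x,dy)=G_{n-1}(x)M_n(x,dy).
\end{equation}
For each $n\geq1$ we assume that $\mu_n\ne0$ or that $G_{n-1}>0$ everywhere. Put
\[
m_n=\gamma_n(1),\qquad \eta_n=\gamma_n/m_n,\qquad u_n=\mu_n(1)/m_n,\qquad \bmu_n=\mu_n/\mu_n(1).
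\]
Thus $u_n$ is the proportion of newborn targets, and
\[
\eta_n=(1-u_n)\Phi_n(\eta_{n-1})+u_n\bmu_n,\qquad \Phi_n(\eta)=\Psi_{G_{n-1}}(\eta)M_n,\qquad \Psi_G(\eta)(dx)=\frac{G(x)\eta(dx)}{\eta(G)} .
\]
An undefined measure in such a mixture always has weight zero and is omitted. We write $Q_{p,n}=Q_{p+1}\cdots Q_n$ and $\Phi_{p,n}=\Phi_n\circ\dots\circ\Phi_{p+1}$. The model is \emph{homogeneous} if $(E_n,G_n,M_n)=(E,G,M)$ and $\mu_n=\mu$ for $n\ge1$. We allow $\mu=0$.

\subsection{Mean field particle model}

Choose selection kernels $S_{n,\eta}$, depending measurably on the particle configuration, such that $\eta S_{n,\eta}=\Psi_{G_n}(\eta)$. The scheme of \cite{cddp} starts from $m_0^N=m_0$, $u_0^N=1$ and $N$ independent particles with law $\eta_0$. Let $\eta_n^N$ be the empirical measure of the particles at time $n$, and let $\F_n$ be their history. Set
\[
m_n^N=m_{n-1}^N\,\eta_{n-1}^N(G_{n-1})+\mu_n(1),\qquad u_n^N=\mu_n(1)/m_n^N,\qquad \gamma_n^N=m_n^N\eta_n^N .
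\]
Given $\F_{n-1}$, the particles move independently, first by $S_{n-1,\eta_{n-1}^N}$ and then by $(1-u_n^N)M_n+u_n^N\bmu_n$. The conditional mean of $\eta_n^N$ is
\[
\te_n=(1-u_n^N)\Phi_n(\eta_{n-1}^N)+u_n^N\bmu_n=(\gamma_{n-1}^NQ_n+\mu_n)/m_n^N,\qquad \te_0=\eta_0,
\]
and the local errors are $W_n=\sqrt N(\eta_n^N-\te_n)$. Iterating $\gamma_n^N=\gamma_{n-1}^NQ_n+\mu_n+N^{-1/2}m_n^NW_n$ gives the decomposition of \cite[Theorem 5.2]{cddp}:
\begin{equation}\label{mart}
\sqrt N(\gamma_n^N-\gamma_n)(f)=\sum_{p=0}^n m_p^N\,W_p(Q_{p,n}f).
\end{equation}
In particular, $\gamma_n^N$ is unbiased.

\subsection{Notation}

We write $\|f\|$ for the supremum norm and $\|X\|_r$ for the $\mathbb{L}_r$ norm. For a positive function $V$, put $\|f\|_V=\|f/V\|$ and, for a signed measure $\pi$, put $\|\pi\|_V=\sup\{|\pi(f)|:\|f\|_V\le1\}$. The letters $C,c$ denote positive constants that may depend on the exponents in use, but not on time, on $N$ or on the test function. For $r\ge2$, the Marcinkiewicz--Zygmund and Burkholder inequalities give
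\begin{equation}\label{burk}
\E\big(|W_p(\phi)|^r\mid\F_{p-1}\big)\le C\,\te_p(|\phi|^r),\qquad \Big\|\sum_pY_p\Big\|_r^2\le C\sum_p\|Y_p\|_r^2
\end{equation}
for martingale differences $Y_p$. In the proofs we may and do take $r\ge2$.

\section{Statement of the main results}\label{sres}

The uniform estimates of \cite{cddp} use the following strong mixing condition.

\medskip\noindent{\bf (M)} There are $k_0\ge1$, $\epsilon_0>0$ and $g<\infty$ such that, for all $p$ and $x,y\in E_p$,
\[
M_{p+1}\cdots M_{p+k_0}(x,\cdot)\ge\epsilon_0\,M_{p+1}\cdots M_{p+k_0}(y,\cdot),\qquad 0<G_p(x)\le g\,G_p(y).
\]
For homogeneous models we replace it by either of the next two conditions.

\medskip\noindent{\bf (S)} $\mu\ne0$ and $\|Q^k(1)\|<1$ for some $k$. In this case we put $V=1$.

\medskip\noindent{\bf (H)} There are $\lambda>0$, finite functions $V\ge1$ and $h\ge0$, and a probability measure $\nu$, with $Qh=\lambda h$, $\nu Q=\lambda\nu$ and $\nu(h)=1$, such that the following hold for every $s\ge1$, with $U=V^s$ and some $a_s<\infty$, $\rho_s\in(0,1)$.
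\begin{itemize}
\item[(H1)] $(\nu+\gamma_0+\mu)(U)<\infty$ and $\|\lambda^{-n}Q^nf-\nu(f)h\|_U\le a_s\rho_s^n\|f\|_U$ for all $n\ge0$.
\item[(H2)] $\Phi(\eta)(U)\le\rho_s\,\eta(U)+a_s$ whenever $\eta(G)>0$.
\item[(H3)] $\inf\{\Phi(\eta)(h):\eta(V)\le\ell,\ \eta(G)>0\}>0$ for every $\ell$. Moreover $\gamma_0(h)>0$, and $\mu(h)>0$ if $\mu\ne0$.
\end{itemize}

Condition (H) puts no restriction on the growth rate $\lambda$. Proposition~\ref{pex} shows that it follows from (M). It also holds for stable linear Gaussian targets, and for arbitrary linear Gaussian targets killed outside a bounded region. Define the operators
\[
H_{p,n}=\frac{m_p}{m_n}\,Q^{n-p},\qquad D_{p,n}f=H_{p,n}(f-\eta_n(f)).
\]

\begin{theo}\label{t1}
Consider a homogeneous model satisfying (S) or (H), with any selection kernels. For all $r,s\ge1$ there is $C<\infty$ such that, for all $n\ge0$, $N\ge1$ and $\|f\|_{V^s}\le1$,
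\begin{gather}
\|\eta_n^N(f)-\eta_n(f)\|_r+\|u_n^N-u_n\|_r\le C/\sqrt N,\label{first}\\
\Big\|\eta_n^N(f)-\eta_n(f)-\frac1{\sqrt N}\sum_{p=0}^nW_p(D_{p,n}f)\Big\|_r\le\frac CN .\label{second}
\end{gather}
In particular $|\E\,\eta_n^N(f)-\eta_n(f)|\le C/N$. In addition:
\begin{enumerate}
\item Under (H), one constant $C$ serves for all the potentials $tG$, $t>0$.
\item Under (S), $\|\gamma_n^N(f)-\gamma_n(f)\|_r\le C/\sqrt N$ for all $n$, once $N$ exceeds a threshold independent of $n$.
\item Under (M), for all $n$, $N$, $t>0$ and $\|f\|\le1$,
\begin{equation}\label{conc}
\PP\big(|\eta_n^N(f)-\eta_n(f)|\ge t\big)\le2e^{-cNt^2},
\end{equation}
where $c>0$ depends only on $(k_0,\epsilon_0,g)$ and, if $\mu\ne0$, on $\gamma_0(1)/\mu(1)$.
\end{enumerate}
\end{theo}

The second result concerns the fields $X_n^{\eta,N}=\sqrt N(\eta_n^N-\eta_n)$ and $X_n^{\gamma,N}=\sqrt N(\gamma_n^N-\gamma_n)$. We use the standard selection kernels
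\begin{equation}\label{sel}
S_\eta(x,\cdot)=bG(x)\,\delta_x+(1-bG(x))\,\Psi_G(\eta),
\end{equation}
with a constant $b$ such that $0\le bG\le1$. The choice $b=0$ is multinomial resampling. Put $v_0(\phi)=\Var_{\eta_0}(\phi)$ and, for $p\ge1$,
\begin{equation}\label{cov}
v_p(\phi)=\Var_{\eta_p}(\phi)-\eta_{p-1}\Big((bG)^2\big[(1-u_p)M\phi+u_p\bmu(\phi)-\eta_p(\phi)\big]^2\Big).
\end{equation}
Let $X_n^\eta(f)$ and $X_n^\gamma(f)$ be centered Gaussian variables with variances $\sum_{p\le n}v_p(D_{p,n}f)$ and $\sum_{p\le n}m_p^2v_p(Q^{n-p}f)$. These are the fixed-time limits in \cite[Theorem 3.3]{cddp}. We write $d_K$ for the Kolmogorov distance between the laws of two variables.

\begin{theo}\label{t2}
Consider a homogeneous model satisfying (S) or (H), with selection (\ref{sel}). For each $s\ge1$ there is $C<\infty$ such that, for all $n$, $N$ and $\|f\|_{V^s}\le1$, we have $\Var X_n^\eta(f)\le C$ and
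\begin{equation}\label{be}
\big|\E F(X_n^{\eta,N}(f))-\E F(X_n^{\eta}(f))\big|\le\frac C{\sqrt N},\qquad
d_K\big(X_n^{\eta,N}(f),X_n^\eta(f)\big)\le\frac{C}{v_n(f)^{3/2}\sqrt N},
\end{equation}
for every $F\in C^3(\mathbb R)$ whose first three derivatives are bounded by one. Under (S), the same holds with $\gamma$ in place of $\eta$.

On the other hand, suppose that (H) holds with $\lambda\ge1$, that $b=0$, and that $G$ is not $\nu$-almost surely constant. Then $\Var X_n^\gamma(1)\ge c\,n\,m_n^2$ for large $n$, and $\sup_nd_K(X_n^{\gamma,N}(1),X_n^\gamma(1))\ge1/2$ for every $N$.
\end{theo}

The rate $N^{-1/2}$ in (\ref{first}) and (\ref{be}) cannot be improved, even for independent samples. Under (M) with $\mu\neq0$, condition (S) is equivalent to $\lambda<1$. In the setting of \cite{cddp}, the conjectured uniform fluctuation theorem therefore always holds for $\eta$. Apart from degenerate cases, it holds for $\gamma$ exactly in the subcritical regime.

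Our last result concerns time-varying models. For $\epsilon\in\mathbb R$, let $m_n(\epsilon)$ and $u_n(\epsilon)$ be the mass and the newborn proportion of the exact flow with potentials $e^{-\epsilon}G_n$:
\[
m_n(\epsilon)=\sum_{p=0}^ne^{-\epsilon(n-p)}c_{p,n},\qquad c_{p,n}=\mu_pQ_{p,n}(1),\qquad u_n(\epsilon)=\frac{\mu_n(1)}{m_n(\epsilon)} .
\]
For $\epsilon>0$, put $\omega(\epsilon)=\sup_n\,(u_n(\epsilon)-u_n)$. We call the model \emph{nondegenerate} if, for some $c_0>0$ and all $p<n$,
\[
\Var_\sigma(Q_{p,n}1)\ge c_0\,\sigma(Q_{p,n}1)^2\ \text{ for }\sigma=\bmu_p\text{ and }\sigma=M_p(x,\cdot),\qquad \|\bmu_p-\Phi_p(\eta_{p-1})\|_{\rm tv}\ge c_0,
\]
whenever these measures are defined. The first inequality says that sampling noise is present. The second says that newborn targets can be told from older ones.

\begin{theo}\label{t3}
Assume (M), with any selection kernels, and let $e_N=\sup_n\sup_{\|f\|\le1}\|\eta_n^N(f)-\eta_n(f)\|_2$. There is $C=C(k_0,\epsilon_0,g)$ such that
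\[
e_N^2\le C\big(N^{-1}+\omega(C/N)\big).
\]
If the model is nondegenerate, then also $e_N\ge c\,\omega(0+)$ for every $N$. In that case $e_N\to0$ if and only if $\omega(0+)=0$.
\end{theo}

Section~\ref{scount} shows that $\omega(0+)>0$ can occur, and that neither (H1) nor (H3) can be dropped. We do not claim that (H) is necessary. In particular, we do not know whether the first requirement in (H3) is needed when $\mu\neq0$, $V=1$ and $\lambda=1$. Theorem~\ref{t3} decides convergence, but it does not give the exact rate in every case.

\section{Semigroup analysis}\label{ssg}

\subsection{Models satisfying (H)}

We recall from \cite[Section 4.3]{fk} that under (M) there are $q\geq1$, $a<\infty$ and $\rho\in(0,1)$, depending only on $(k_0,\epsilon_0,g)$, such that
\begin{equation}\label{mix}
Q_{p,n}(1)(x)\le q\,Q_{p,n}(1)(y),\qquad \|\Phi_{p,n}(\eta)-\Phi_{p,n}(\eta')\|_{\rm tv}\le a\rho^{n-p}
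\end{equation}
for all states $x,y$ and all probability measures $\eta,\eta'$.

\begin{prop}\label{pex}
A homogeneous model satisfies (H) in each of the following cases. In (b) and (c), $E=\mathbb R^d$ and $M(x,\cdot)=\mathcal N(Ax,\Sigma)$ with $\Sigma$ positive definite.
\begin{itemize}
\item[(a)] Condition (M) holds. Then $V=1$ and $1/q\le h\le q$.
\item[(b)] $G$ vanishes outside a bounded set $B$ of positive Lebesgue measure, $\inf_BG>0$, and $\gamma_0(B)\mu(B)>0$. Then $V=1$.
\item[(c)] $A$ is a strict contraction for a norm $|\cdot|$, we have $c\,\psi(|x|)\le G(x)\le C\psi(|x|)$ for a positive nonincreasing function $\psi$, and $\gamma_0+\mu$ has all exponential moments. Then $V(x)=e^{|x|}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By (\ref{mix}), $\Phi$ has a fixed point $\nu$. Put $\lambda=\nu(G)$ and $h_n=\lambda^{-n}Q^n1$. Then $\nu(h_n)=1$, so $1/q\le h_n\le q$, and $\|\lambda^{-n}Q^nf-\nu(f)h_n\|\le C\rho^n\|f\|$. Taking $f=G/\lambda$ shows that $h_n$ converges geometrically to a limit $h$. This gives (H1), and the other conditions are immediate.

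(b) The kernel $\wh Q(x,dy)=M(x,dy)G(y)$ has a density bounded above and below on $B\times B$. By (a) it has a triple $(\lambda,\wh h,\wh\nu)$ on $B$. Since $Q^{n+1}f=G\,\wh Q^n(Mf)$, condition (H1) holds with $h=G\wh h/\lambda$ and $\nu=\wh\nu M$. Finally, $\Phi(\eta)(h)=\lambda\eta(h)/\eta(G)\ge\inf_B\wh h$.

(c) We follow \cite{frs} for (H1) and \cite{cdm} for (H2). The ratio $MU/U$ tends to zero at infinity, and $M$ maps the unit ball of $\|\cdot\|_U$ to a locally equicontinuous family. Hence $Q=GM$ is a compact positive operator for $\|\cdot\|_U$. Its spectral radius $\lambda$ is positive, because $Q1_K\ge c1_K$ for a ball $K$. The Krein--Rutman theorem gives a nonzero $h\ge0$ with $Qh=\lambda h$. Since $h=GM(h)/\lambda$, the function $h$ is bounded below on balls and $h/U\to0$ at infinity.

The Markov kernel $P\phi=Q(h\phi)/(\lambda h)$ satisfies $P(U/h)\le\frac12U/h+C$. The sublevel sets of $U/h$ are bounded, and on each of them $P(x,dy)\ge c1_K(y)dy$. Harris' theorem \cite{hm} gives an invariant law $\pi$ with $\pi(U/h)<\infty$ and $\|P^n\phi-\pi(\phi)\|_{U/h}\le C\rho^n\|\phi\|_{U/h}$. After normalizing $h$, this is (H1) with $\nu(f)=\pi(f/h)$. Testing on bounded $f$ shows that $(\lambda,h,\nu)$ does not depend on $s$.

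Chebyshev's association inequality gives $\Psi_G(\eta)(U)\le C\eta(U)$. Since $MU\le tU+C_t$ for every $t>0$, (H2) follows. If $\eta(V)\le\ell$, then $\eta(h)\ge\frac12\inf_{V\le2\ell}h$, which gives (H3).
\end{proof}

\subsection{The age of the population}

From here to the end of Section~\ref{sall} we assume (H). It also holds with $V^s$ in place of $V$, so we only consider $\|f\|_V\le1$. Put $\rho=\rho_1$ and $\bQ=Q/\lambda$. If $\mu=0$, rescaling $G$ does not affect the normalized quantities. We then assume $\lambda=1$ and read $\mu/\mu(h)$ as $\nu$. The operator $\bQ$, the map $\Phi$ and the data in (H1)--(H3) are unchanged when $G$ is replaced by $tG$. No constant below depends on $\lambda$, which will prove assertion 1 of Theorem~\ref{t1}.

As $\eta_n$ is a mixture of $\Phi(\eta_{n-1})$ and $\bmu$, conditions (H2) and (H3) give $\eta_n(V^s)\le C$ and $c\le\eta_n(h)\le C$. Put $y_n=\gamma_n(h)$ and $\pi_n=\gamma_n/y_n$, so that $y_n=\lambda y_{n-1}+\mu(h)$. Define
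\begin{gather*}
w_{p,n}=\frac{\lambda^{n-p}\mu_p(h)}{y_n},\qquad \alpha_{p,n}=\sum_{j\le p}w_{j,n}=\frac{\lambda^{n-p}y_p}{y_n},\\
\Delta_n=\sum_{p\le n}w_{p,n}\,\rho^{n-p},\qquad T_n=\sum_{p\le n}\alpha_{p,n}=\sum_{p\le n}(n-p+1)\,w_{p,n}.
\end{gather*}
The weights $w_{\cdot,n}$ form the distribution of birth dates. Thus $T_n$ is a mean age and $\Delta_n$ measures the share of recent births. Since $\alpha_{j,p}\alpha_{p,n}=\alpha_{j,n}$, we have
\begin{equation}\label{age}
\alpha_{p,n}T_p\le T_n,\qquad \alpha_{p,n}\Delta_p+1-\alpha_{p,n}\le\rho^{p-n}\Delta_n .
\end{equation}

\begin{lem}\label{lH}
With constants that depend on $\gamma_0$ only through upper bounds on $\eta_0(V)$ and $1/\eta_0(h)$,
\begin{gather}
\|\eta_n-\nu\|_V+u_n\le C\Delta_n,\label{h1}\\
\|H_{p,n}f\|_V\le C\alpha_{p,n},\qquad \|H_{p,n}(f-\nu(f))\|_V\le C\alpha_{p,n}\rho^{n-p},\label{h2}\\
\alpha_{p,n}^2\sum_{j\le p}\|H_{j,n}1-H_{j,p}1\|_V^2\le C(1+\rho^{p-n}\Delta_nT_n).\label{h3}
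\end{gather}
\end{lem}

\begin{proof}
We have $\pi_n=\sum_pw_{p,n}\,\mu_p\bQ^{n-p}/\mu_p(h)$, so $\|\pi_n-\nu\|_V\le C\Delta_n$ by (H1). Also $\eta_n=\pi_n/\pi_n(1)$ with $\pi_n(1)=1/\eta_n(h)$, and $u_n\le Cw_{n,n}$. This proves (\ref{h1}). The identity
\[
H_{p,n}=\alpha_{p,n}\,\frac{\eta_n(h)}{\eta_p(h)}\,\bQ^{n-p}
\]
gives (\ref{h2}). Together with $|\eta_n(h)-1|\le C\Delta_n$, it also gives
\[
\|H_{j,n}1-H_{j,p}1\|_V\le C\alpha_{j,p}(\rho^{p-j}+z),\qquad z=\Delta_n+\Delta_p+1-\alpha_{p,n}\le3 .
\]
The sum in (\ref{h3}) is thus at most $C(1+T_pz)$, and (\ref{age}) completes the proof.
\end{proof}

\subsection{Stability estimates}

Fix $0\le n_0<n$ and put $L=n-n_0$, $x=\alpha_{n_0,n}$, $\tau=L\max(1-\lambda,0)$ and
\[
\Lambda=\sum_{k<L}\lambda^k,\qquad d=\frac1\Lambda\sum_{k<L}(\lambda\rho)^k,\qquad \overline t=\frac1\Lambda\sum_{k<L}(k+1)\lambda^k .
\]
Then $w_{n-k,n}=(1-x)\lambda^k/\Lambda$ for $k<L$, and therefore $\Delta_n\le\rho^L+d$.

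\begin{lem}\label{lsc}
We have $d\,\overline t\le C$, $Ld\le C(1+\tau)$ and $x\le Ce^{-\tau}$. The constants depend only on $\rho$ and, if $\mu\neq0$, on $\gamma_0(h)/\mu(h)$.
\end{lem}

\begin{proof}
If $\lambda\ge1$, then $\overline t\le L$, and Chebyshev's sum inequality gives $d\le1/((1-\rho)L)$. If $\lambda<1$, then $d\le1/((1-\rho)\Lambda)$, $\overline t\le\Lambda$ and $L/\Lambda\le\tau/(1-e^{-\tau})\le1+\tau$. In this case $y_{n_0}\le K\mu(h)/(1-\lambda)$ with $K=1+y_0/\mu(h)$, so
\[
x=\frac{\lambda^Ly_{n_0}}{\lambda^Ly_{n_0}+\mu(h)\Lambda}\le\frac{K\lambda^L}{K\lambda^L+1-\lambda^L}\le Ke^{-\tau}.\qedhere
\]
\end{proof}

We now compare $\gamma$ with a second solution $(\wh\gamma_p)_{p\ge n_0}$ of (\ref{flow}) started at time $n_0$. Its quantities carry a hat. For this solution, all the mass present at time $n_0$ counts as born at $n_0$.

\begin{lem}\label{lforget}
Put $\kappa=\rho^L+(x+\wh x)\,d$. With constants that depend on $\wh\gamma_{n_0}$ only through upper bounds on $\wh\eta_{n_0}(V)$ and $1/\wh\eta_{n_0}(h)$,
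\begin{gather*}
\|\wh\eta_n-\eta_n\|_V+|\wh u_n-u_n|\le C\kappa,\qquad \wh\Delta_n\wh T_n\le C(1+L\kappa),\\
\sum_{p=n_0}^n\|\wh D_{p,n}f-D_{p,n}f\|_V^2\le C(\kappa+L\kappa^2).
\end{gather*}
\end{lem}

\begin{proof}
For $p=n-k\ge n_0$,
\[
\frac{\lambda^k\gamma_p}{y_n}=x\,\pi_{n_0}\bQ^{L-k}+(1-x)\chi_k,\qquad \chi_k=\frac1\Lambda\sum_{j=k}^{L-1}\lambda^j\,\frac{\mu\bQ^{j-k}}{\mu(h)} .
\]
The same formula holds with hats and with the same $\chi_k$. By (H1),
\[
\|\pi_{n_0}\bQ^{L-k}-\nu\|_V\le C\rho^{L-k},\qquad \|\chi_k-\nu\|_V\le C\min(1,\rho^{-k}d).
\]
Subtracting $\chi_k$ from both formulas, we obtain
\begin{equation}\label{diff}
\big\|\lambda^k\gamma_p/y_n-\lambda^k\wh\gamma_p/\wh y_n\big\|_V\le C\min(x+\wh x,\ \rho^{-k}\kappa).
\end{equation}
For $k=0$ this gives $\|\wh\eta_n-\eta_n\|_V\le C\kappa$. If $\mu\ne0$, then $u_n=\eta_n(h)(1-x)/(\bmu(h)\Lambda)$ and $1/\Lambda\le d$, whence $|\wh u_n-u_n|\le C\kappa$. The bound on $\wh\Delta_n\wh T_n$ follows from $\wh\Delta_n\le\rho^L+d$, from $\wh T_n=(L+1)\wh x+(1-\wh x)\overline t\le L+1$, and from $d\,\overline t\le C$.

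Finally, $D_{p,n}f=(\lambda^km_p/y_n)\,\eta_n(h)\,\bQ^k(f-\eta_n(f))$. The first two factors are bounded, with or without hats, and the last has norm at most $C(\rho^k+\rho^L+d)$. By (\ref{diff}),
\[
\|\wh D_{p,n}f-D_{p,n}f\|_V\le C\kappa+C(\rho^k+\rho^L+d)\min(x+\wh x,\rho^{-k}\kappa)\le C(\kappa+\rho^{k/2}\sqrt\kappa).
\]
We square and sum over $k$.
\end{proof}

By Lemma~\ref{lsc}, $L(\rho^L+xd)\le C$. Lemma~\ref{lforget} with $n_0=0$ and $\wh\gamma=\gamma$ therefore gives the key bound
\begin{equation}\label{key}
\sup_n\Delta_nT_n\le C,
\end{equation}
with a constant that depends only on $\rho$ and $\gamma_0(h)/\mu(h)$. Since $\|D_{p,n}f\|_V\le C\alpha_{p,n}(\rho^{n-p}+\Delta_n)$, it follows that
\begin{equation}\label{sumD}
\sum_{p\le n}\|D_{p,n}f\|_V^2\le C,\qquad \sum_{p<n_0}\|D_{p,n}f\|_V^2\le C(\rho^{2L}+x\Delta_n^2T_n)\le\frac CL .
\end{equation}

\section{Mean field particle approximations}\label{spart}

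Let $R_n$ denote the random variable inside the norm in (\ref{second}).

\subsection{Horizons up to $N$}

In this subsection the initial particles need only be independent with \emph{average} law $\eta_0$. Each constant depends on the initial condition only through upper bounds on $1/\eta_0(h)$ and on one moment $\eta_0(V^s)$, whose order depends on the exponents involved. This will allow us to restart the system.

\begin{lem}\label{lmom}
For all $s\ge1$ and $r\ge2$, we have $\E\,\eta_n^N(V^s)\le C$ and $\|W_n(\phi)\|_r\le C\|\phi\|_{V^s}$. Moreover there is $\ell_s$, independent of $r$, such that $\PP(\eta_n^N(V^s)>\ell_s)\le CN^{-r}$.
\end{lem}

\begin{proof}
With $U=V^s$, (H2) gives $\te_n(U)\le\rho_s\eta_{n-1}^N(U)+C$. Hence
\[
\eta_n^N(U)\le\ell_s-1+N^{-1/2}\sum_{p\le n}\rho_s^{n-p}W_p(U)
\]
for a constant $\ell_s$. Taking expectations proves the first claim. The second follows from the first, applied to $V^{sr}$, and from (\ref{burk}). Markov's inequality in $\mathbb L_{2r}$ gives the third.
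\end{proof}

\begin{prop}\label{pshort}
For $n\le N$,
\[
\|R_n\|_r\le C\,\frac{1+\Delta_nT_n}{N},\qquad \|u_n^N-u_n\|_r\le C\,\frac{1+\Delta_nT_n}{\sqrt N}.
\]
\end{prop}

\begin{proof}
\emph{Localization.} Put $\theta_p=m_p^N/m_p$. Let $A_0$ be the whole probability space and define recursively
\[
A_{p+1}=A_p\cap\{|\zeta_p-1|\le1/2\}\cap\{\eta_p^N(V^2)\le\ell_2\},\qquad \zeta_p=\eta_p^N(h)/\te_p(h).
\]
Both $A_p$ and $\theta_p$ are $\F_{p-1}$-measurable. On $A_p$, (H2) and (H3) give $\te_p(V^2)\le C$ and $c\le\te_p(h)\le C$. Thus $\zeta_p$ has conditional mean one and conditional variance at most $C/N$ on $A_p$. By Lemma~\ref{lmom} and a union bound, $\PP(A_n^c)\le CN^{-2r}$. Also $\|R_n\|_{2r}\le C$, by (\ref{burk}), (\ref{h2}) and $n\le N$. By the Cauchy--Schwarz inequality, it is enough to prove both estimates on $A_n$.

The variables $Z_p=m_p^N\te_p(h)/y_p$ satisfy $Z_0=1$ and
\[
Z_{p+1}=\alpha_{p,p+1}Z_p\zeta_p+1-\alpha_{p,p+1}.
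\]
For $|t|\ge1$ and all real $z$, we have $(1+z)^t1_{|z|\le1/2}\le1+tz+C_tz^2$. By convexity of $z\mapsto z^t$,
\[
\E(Z_{p+1}^t1_{A_{p+1}})\le\alpha_{p,p+1}(1+C/N)\,\E(Z_p^t1_{A_p})+1-\alpha_{p,p+1}.
\]
So $\E(Z_p^t1_{A_p})\le(1+C/N)^p\le e^C$ for $p\le N$. Since $\theta_p=Z_p\eta_p(h)/\te_p(h)$, the variables $\theta_p1_{A_p}$ and $\theta_p^{-1}1_{A_p}$ are bounded in every $\mathbb L_r$.

\emph{Mass ratios.} Dividing (\ref{mart}) by $m_n$ gives
\begin{equation}\label{rel}
\theta_n\eta_n^N(f)-\eta_n(f)=N^{-1/2}\sum_{j\le n}\theta_jW_j(H_{j,n}f).
\end{equation}
On $A_n$ we may replace $\theta_j$ by the predictable variable $\theta_j1_{A_j}$ and apply (\ref{burk}) and H\"older's inequality. We take $f=1$ in (\ref{rel}), at the times $p$ and $n$. By (\ref{h2}) and (\ref{h3}), for every $r$,
\begin{align}
\|(\theta_p-1)1_{A_p}\|_r^2&\le CT_p/N,\label{m1}\\
\alpha_{p,n}^2\|(\theta_n-\theta_p)1_{A_n}\|_r^2&\le C\,(1+n-p+\rho^{p-n}\Delta_nT_n)/N.\label{m2}
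\end{align}
The estimate for $u_n^N-u_n=u_n(1-\theta_n)/\theta_n$ follows from (\ref{h1}) and (\ref{m1}).

\emph{The remainder.} Apply (\ref{rel}) to $f-\eta_n(f)$. This gives
\[
\sqrt N\theta_nR_n=\sum_{p\le n}(\theta_p-\theta_n)W_p(D_{p,n}f)=I_1+(\nu-\eta_n)(f)\,(I_2-I_3),
\]
where
\begin{gather*}
I_1=\sum_p(\theta_p-\theta_n)W_p\big(H_{p,n}(f-\nu(f))\big),\\
I_2=\sum_p(\theta_p-1)W_p(H_{p,n}1),\qquad I_3=(\theta_n-1)\sum_pW_p(H_{p,n}1).
\end{gather*}
The triangle inequality, (\ref{h2}) and (\ref{m2}) yield
\[
\|I_11_{A_n}\|_{2r}\le\frac C{\sqrt N}\sum_{k\ge0}\rho^k(1+k+\rho^{-k}\Delta_nT_n)^{1/2}\le\frac{C(1+\Delta_nT_n)}{\sqrt N}.
\]
On $A_n$, the sum $I_2$ coincides with a martingale. By (\ref{burk}), (\ref{m1}) and (\ref{age}),
\[
\|I_21_{A_n}\|_{2r}^2\le\frac CN\sum_p\alpha_{p,n}^2T_p\le\frac{CT_n^2}N .
\]
The same bound holds for $I_3$, since its two factors have norms at most $C\sqrt{T_n/N}$ and $C\sqrt{T_n}$. We conclude with $|(\nu-\eta_n)(f)|\le C\Delta_n$ and $\|\theta_n^{-1}1_{A_n}\|_{2r}\le C$.
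\end{proof}

\subsection{Arbitrary horizons}\label{sall}

We prove (\ref{first}) and (\ref{second}) under (H). By (\ref{burk}) and (\ref{sumD}), the bound on $\eta_n^N$ in (\ref{first}) follows from (\ref{second}). For $n\le N$, Proposition~\ref{pshort} and (\ref{key}) give the result.

Let $n>N$ and $n_0=n-N$, so that $L=N$. Let $\wh\gamma$ be the solution of (\ref{flow}) started from $\wh\gamma_{n_0}=m_{n_0}^N\te_{n_0}$. Given $\F_{n_0-1}$, the particles from time $n_0$ on form a particle approximation of $\wh\gamma$, with the same local errors $W_p$. Denote its remainder at time $n$ by $\wh R_n$. Then
\[
R_n=\wh R_n+(\wh\eta_n-\eta_n)(f)+\frac1{\sqrt N}\sum_{p=n_0}^nW_p(\wh D_{p,n}f-D_{p,n}f)-\frac1{\sqrt N}\sum_{p<n_0}W_p(D_{p,n}f).
\]
The last term has $\mathbb L_r$ norm at most $C/N$, by (\ref{sumD}).

Choose $s$ large enough for Lemma~\ref{lmom} and Proposition~\ref{pshort} with exponent $r$, and put $B=\{\eta_{n_0-1}^N(V^s)\le\ell_s\}$. On $B$ we have $\wh\eta_{n_0}(V^s)\le C$ and $\wh\eta_{n_0}(h)\ge c$. We apply Proposition~\ref{pshort}, Lemma~\ref{lforget} and (\ref{burk}) conditionally on $\F_{n_0-1}$. On $B$, each of the first three terms has conditional $\mathbb L_r$ norm at most $C(1+N\kappa)/N$. Likewise, $u_n^N-u_n$ has conditional norm at most $C(1+N\kappa)/\sqrt N$.

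It remains to bound $N\kappa$. The variable $\wh x\in[0,1]$ is a concave function of $\wh y_{n_0}$, whose mean is $y_{n_0}$. Hence $\E\,\wh x\le x$ and $\|\wh x\|_r\le x^{1/r}$. By Lemma~\ref{lsc},
\[
\|N\kappa\|_r\le N\rho^N+C(1+\tau)e^{-\tau/r}\le C .
\]
Finally, $\PP(B^c)\le CN^{-2r}$ and $\|R_n\|_{2r}\le C$, so the event $B^c$ contributes at most $C/N$. \qed

\subsection{Subcritical models}\label{ssub}

Assume (S). Then $\|Q^kf\|\le C\rho^k\|f\|$ for some $\rho<1$, the masses $m_n$ are bounded, and both $m_n$ and $m_n^N$ are at least $\min(m_0,\mu(1))$. Put $J_n=\max_{p\le n}\|m_p^N\|_r$, which is finite. By (\ref{mart}) and (\ref{burk}), for $\|f\|\le1$,
\[
\|(\gamma_n^N-\gamma_n)(f)\|_r\le CN^{-1/2}\sum_{p\le n}\rho^{n-p}\|m_p^N\|_r\le CN^{-1/2}J_n .
\]
With $f=1$ this gives $J_n\le C+CN^{-1/2}J_n$. So $\sup_nJ_n\le C$ for $N$ above a threshold, which proves assertion 2 of Theorem~\ref{t1}.

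Increase the threshold so that the same holds for the exponent $2r$. Then $m_p^N-m_p$, $u_n^N-u_n$ and $m_p^N/m_n^N-m_p/m_n$ have $\mathbb L_{2r}$ norms at most $C/\sqrt N$. Hence
\begin{equation}\label{gam}
\Big\|X_n^{\gamma,N}(f)-\sum_{p\le n}W_p(m_pQ^{n-p}f)\Big\|_r\le\frac C{\sqrt N}.
\end{equation}
Similarly, (\ref{first}) and (\ref{second}) follow from
\[
X_n^{\eta,N}(f)=\sum_{p\le n}\frac{m_p^N}{m_n^N}\,W_p\big(Q^{n-p}(f-\eta_n(f))\big).
\]
Below the threshold they hold after increasing $C$, since their left sides are bounded. \qed

\subsection{Fluctuations}

We prove Theorem~\ref{t2}, again with $s=1$. Let $v_p^N(\phi)$ be the variance of $W_p(\phi)$ given $\F_{p-1}$. For $p=0$ it equals $v_0(\phi)$. For $p\ge1$, put $\psi=(1-u_p^N)M\phi+u_p^N\bmu(\phi)$. Under (\ref{sel}), the conditional mean of $\phi$ for a particle leaving $x$ is $\te_p(\phi)+bG(x)(\psi(x)-\te_p(\phi))$. Therefore $v_p^N(\phi)$ is given by (\ref{cov}) with $(\te_p,\eta_{p-1}^N,u_p^N)$ in place of $(\eta_p,\eta_{p-1},u_p)$. It is a polynomial in
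\[
u_p^N,\quad \bmu(\phi),\quad \te_p(\phi),\quad \te_p(\phi^2),\quad \eta_{p-1}^N\big((bG)^2(M\phi)^j\big)\quad(j=0,1,2).
\]
We have $|M\phi|\le C\|\phi\|_VV$ on $\{G>0\}$, by (H2) or because $V=1$. So (\ref{first}) with $s=2$, the identity $\te_p=\eta_p^N-W_p/\sqrt N$ and H\"older's inequality give
\begin{equation}\label{cv}
\|v_p^N(\phi)-v_p(\phi)\|_2\le C\|\phi\|_V^2/\sqrt N .
\end{equation}

Put $\phi_p=D_{p,n}f$. We know that $\sum_p\|\phi_p\|_V^2\le C$, which bounds $\Var X_n^\eta(f)$. Let $Y_p$ be independent centered Gaussian variables with variances $v_p(\phi_p)$, independent of the particles. Following Lindeberg's method, we replace $W_p(\phi_p)$ by $Y_p$ for $p=n,n-1,\dots,0$ in turn.

Given $\F_{p-1}$, the variable $W_p(\phi_p)$ is a sum of independent centered terms, whose third absolute moments add up to at most $8\te_p(|\phi_p|^3)/\sqrt N$. Replacing it by a Gaussian variable with variance $v_p^N(\phi_p)$ changes the expectation of $F$ by at most $C\|\phi_p\|_V^3/\sqrt N$. Changing the variance to $v_p(\phi_p)$ costs at most $C\|\phi_p\|_V^2/\sqrt N$, by (\ref{cv}). These errors add up to $C/\sqrt N$. With (\ref{second}), this proves the first inequality in (\ref{be}).

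For the second, write $X_n^{\eta,N}(f)=X'+W_n(f)$, where $X'=\sum_{p<n}W_p(\phi_p)+\sqrt NR_n$ is $\F_{n-1}$-measurable. Put $v=v_n(f)\le C$, which we may assume positive, and let $\Gamma$ be the standard normal distribution function. On the event $\{|v_n^N(f)-v|\le v/2\}$, the classical Berry--Esseen theorem gives
\[
\sup_t\big|\PP(W_n(f)\le t\mid\F_{n-1})-\Gamma(t/\sqrt v)\big|\le\frac{C\,\te_n(|f|^3)}{v^{3/2}\sqrt N}+\frac{C\,|v_n^N(f)-v|}{v}.
\]
By (\ref{cv}), the complementary event has probability at most $C/(v\sqrt N)$. Thus, with $F_t(x)=\Gamma((t-x)/\sqrt v)$,
\[
\big|\PP(X_n^{\eta,N}(f)\le t)-\E F_t(X')\big|\le Cv^{-3/2}N^{-1/2}.
\]
The first three derivatives of $F_t$ are bounded by $Cv^{-3/2}$. The replacement argument, now for $p<n$, shows that $\E F_t(X')$ is within $Cv^{-3/2}N^{-1/2}$ of $\E F_t(\sum_{p<n}Y_p)=\PP(X_n^\eta(f)\le t)$.

Under (S), the same proof applies to $X_n^{\gamma,N}(f)$, using (\ref{gam}) and $\phi_p=m_pQ^{n-p}f$. The last term is now $m_n^NW_n(f)$, whose conditional variance is within $C/\sqrt N$ of $m_n^2v$ in $\mathbb L_1$. For $N$ below the thresholds of Section~\ref{ssub}, we increase $C$ and use $\E|X_n^{\gamma,N}(f)|\le2m_n\sqrt N$.

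We turn to the last assertion. If $h=1$ held $\nu$-almost surely, then $\nu Q(|h-1|)=0$, and so $G=Q1=Qh=\lambda$ would hold $\nu$-almost surely. Hence $\Var_\nu(h)>0$. For $\lambda\ge1$ the weights $w_{p,n}$ are nonincreasing in $p\ge1$, so $\alpha_{p,n}\ge p/n$. Also $\Delta_p\to0$ by Lemma~\ref{lsc}. Uniformly in $n/3\le p\le2n/3$, we therefore have $\|H_{p,n}1/\alpha_{p,n}-h\|_V\to0$ and $\|\eta_p-\nu\|_{V^2}\to0$. For large $n$ this gives
\[
\Var X_n^\gamma(1)/m_n^2=\sum_{p\le n}\Var_{\eta_p}(H_{p,n}1)\ge cn .
\]
For fixed $N$, the probability that $X_n^\gamma(1)<-m_n\sqrt N$ thus tends to $1/2$, whereas $X_n^{\gamma,N}(1)\ge-m_n\sqrt N$ always. \qed

\section{Time-varying models and concentration}\label{svar}

Until Section~\ref{scount} we assume (M), and $q$ is the constant in (\ref{mix}).

\subsection{Comparison with perturbed flows}

\begin{lem}\label{lred}
There is $C=C(k_0,\epsilon_0,g)$ such that, for all $r\ge1$ and $\|f\|\le1$,
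\[
\|\eta_n^N(f)-\eta_n(f)\|_r\le C\Big(\sqrt{r/N}+\max_{p\le n}\|u_p^N-u_p\|_r\Big).
\]
\end{lem}

\begin{proof}
The kernels $M_p'=(1-u_p)M_p+u_p\bmu_p$ satisfy (M) with the same constants. Indeed, their products are multiples of the products of the $M_p$, plus a positive measure independent of the starting point. We use primes for the Feynman--Kac model $(G_p,M_p')$, so that $\eta_p=\Phi_p'(\eta_{p-1})$.

Put $\sigma_0=\eta_0$ and $\sigma_p=\Phi_p'(\eta_{p-1}^N)$. As in \cite{fk}, we telescope:
\[
|(\eta_n^N-\eta_n)(f)|\le\sum_{p\le n}\big|[\Phi'_{p,n}(\eta_p^N)-\Phi'_{p,n}(\sigma_p)](f)\big|\le\sum_{p\le n}|(\eta_p^N-\sigma_p)(\phi_p)|,
\]
where $\phi_p=Q'_{p,n}(f-\Phi'_{p,n}(\sigma_p)(f))/\inf Q'_{p,n}1$ is $\F_{p-1}$-measurable and $\|\phi_p\|\le C\rho^{n-p}$. Moreover
\[
\eta_p^N-\sigma_p=N^{-1/2}W_p+(u_p^N-u_p)\big(\bmu_p-\Phi_p(\eta_{p-1}^N)\big),
\]
without the last term if $p=0$. Hoeffding's inequality gives $\|W_p(\phi_p)\|_r\le C\sqrt r\rho^{n-p}$.
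\end{proof}

The next lemma places the particle mass between two exact masses. Related one-step comparisons, for models without births, appear in \cite{cdj}.

\begin{lem}\label{lsand}
For $r\ge1$ and $\epsilon=rq^2/(4N)$,
\[
\|m_n^N\|_r\le m_n(-\epsilon),\qquad \|1/m_n^N\|_r\le1/m_n(\epsilon).
\]
\end{lem}

\begin{proof}
Fix $n$, and put $\psi_p=Q_{p,n}1$ and $\zeta_p=\eta_p^N(\psi_p)/\te_p(\psi_p)\in[1/q,q]$. Since $\gamma_p^N(\psi_p)=(\gamma_{p-1}^N(\psi_{p-1})+c_{p,n})\zeta_p$, with $\gamma_{-1}^N=0$, we have
\begin{equation}\label{prod}
m_n^N=\sum_{p=0}^nc_{p,n}\Pi_p,\qquad \Pi_p=\zeta_p\cdots\zeta_{n-1},\quad \Pi_n=1 .
\end{equation}
Moving one particle changes $\log\zeta_p$ by at most $q/N$. Let $\beta_p=\E(\log\zeta_p\mid\F_{p-1})$. The bounded differences inequality \cite{mcd} gives
\[
\E(\zeta_p^t\mid\F_{p-1})\le\exp\big(t\beta_p+t^2q^2/(8N)\big),\qquad t\in\mathbb R .
\]
As $\zeta_p$ has conditional mean one, Jensen's inequality and the case $t=1$ show that $-q^2/(8N)\le\beta_p\le0$. Hence $\|\Pi_p^{\pm1}\|_r\le e^{\epsilon(n-p)}$. We apply to (\ref{prod}) Minkowski's inequality with exponent $r$, and the reverse Minkowski inequality with exponent $-r$.
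\end{proof}

\subsection{The criterion for uniform convergence}

We prove Theorem~\ref{t3}. If $\mu_n=0$, then $u_n^N=u_n=0$. Otherwise $0<u_n^N\le1$, and unbiasedness gives $\E(u_n/u_n^N)=1$. Hence
\[
\E(u_n^N-u_n)^2\le\E\,\frac{(u_n^N-u_n)^2}{u_n^N}=\E\,u_n^N-u_n\le\omega\big(q^2/(4N)\big),
\]
by Lemma~\ref{lsand} with $r=1$. Lemma~\ref{lred} now gives the upper bound.

Suppose that the model is nondegenerate, and fix $N$. The conditional law of each particle at time $p$ is a mixture of $\bmu_p$ and the measures $M_p(x,\cdot)$. So $\Var(\zeta_p\mid\F_{p-1})\ge c_0/(q^2N)$ for $p<n$. Since $\sqrt z\le1+(z-1)/2-(z-1)^2/(8q)$ on $[0,q]$, we get $\E\sqrt{\Pi_{n-k}}\le e^{-\beta k}$ with $\beta=c_0/(8q^3N)$.

Let $0<\epsilon\le\beta$ and $K\ge1$. The event $A=\{\Pi_{n-k}\le e^{-\epsilon k}\text{ for all }K\le k\le n\}$ satisfies $\PP(A^c)\le\sum_{k\ge K}e^{-\beta k/2}$. On $A$, formula (\ref{prod}) shows that $m_n^N$ is at most
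\[
Y=\sum_{k<K}c_{n-k,n}\Pi_{n-k}+\sum_{k\ge K}c_{n-k,n}e^{-\epsilon k},
\]
where both sums are restricted to $0\le k\le n$. We have $Y\ge\mu_n(1)$ and $\E Y\le e^{\epsilon K}m_n(\epsilon)$. By Jensen's inequality,
\[
\E\,u_n^N\ge e^{-\epsilon K}u_n(\epsilon)-\PP(A^c)\ge u_n(\epsilon)-\epsilon K-\sum_{k\ge K}e^{-\beta k/2}.
\]
Subtract $u_n$, take the supremum over $n$, and let $\epsilon\to0$ and then $K\to\infty$. This gives $\sup_n(\E u_n^N-u_n)\ge\omega(0+)$. Finally, for $n\ge1$,
\[
\te_n-\eta_n=(u_n^N-u_n)\big(\bmu_n-\Phi_n(\eta_{n-1})\big)+(1-u_n^N)\big(\Phi_n(\eta_{n-1}^N)-\Phi_n(\eta_{n-1})\big).
\]
Evaluate at $\|f\|\le1$ and take expectations. The left side and the last term are at most $Ce_N$ in absolute value. Optimizing over $f$ gives $c_0(\E u_n^N-u_n)\le Ce_N$. \qed

\medskip
As an illustration, suppose that $\mu_n(1)$ is bounded away from zero and infinity. We have
\[
u_n(\epsilon)-u_n=u_n(\epsilon)\cdot\frac1{m_n}\sum_{p\le n}(1-e^{-\epsilon(n-p)})\,c_{p,n}.
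\]
If $\|Q_{p,n}1\|\le C\rho^{n-p}$, the second factor is at most $C\epsilon$. If $Q_{p,n}1\ge c$ for all $p\le n$, the two factors are at most $C(\epsilon+1/(n+1))$ and $\min(1,\epsilon n)$. In both cases $\omega(\epsilon)\le C\epsilon$, and so $e_N\le C/\sqrt N$.

\subsection{Concentration}

We prove (\ref{conc}) for a homogeneous model. Suppose first that $\mu\ne0$. The derivative of $u_n(\epsilon)$ is
\[
u_n'(\epsilon)=\frac{u_n(\epsilon)}{m_n(\epsilon)}\sum_{p\le n}(n-p)e^{-\epsilon(n-p)}c_{p,n},
\]
and $c_{p,n}$ is within a factor $q$ of $\lambda^{n-p}\mu_p(h)$. So $0\le u_n'(\epsilon)\le q^4\Delta_nT_n$, where $\Delta_n$ and $T_n$ refer to the potential $e^{-\epsilon}G$. The bound (\ref{key}) does not depend on the growth rate. Therefore $|u_n(\epsilon)-u_n|\le C_0|\epsilon|$ for all $n$ and all real $\epsilon$.

For $0<t\le1$, put $\epsilon=t/(2C_0)$ and $r=4N\epsilon/q^2$. If $r\ge1$, Lemma~\ref{lsand} and Markov's inequality give
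\[
\PP(u_n^N\ge u_n+t)\le\Big(\frac{u_n+t/2}{u_n+t}\Big)^r,\qquad
\PP(u_n^N\le u_n-t)\le\Big(\frac{u_n-t}{u_n-t/2}\Big)^r .
\]
Here we may assume $u_n+t\le1$ in the first bound and $u_n>t$ in the second, since the events are otherwise empty. Both ratios are then at most $1-t/2$. Hence
\[
\PP(|u_n^N-u_n|\ge t)\le2e^{-rt/2}=2e^{-Nt^2/(C_0q^2)},
\]
and this is trivially true if $r<1$. Integration gives $\|u_n^N-u_n\|_r\le C\sqrt{r/N}$ for all $r\ge1$, with $C$ independent of $r$. This also holds when $\mu=0$. By Lemma~\ref{lred}, the same moment bounds hold for $\eta_n^N(f)-\eta_n(f)$. They imply (\ref{conc}), and the proof of Theorem~\ref{t1} is complete. \qed

\subsection{Counterexamples}\label{scount}

In the following models $E=\{0,1\}$, and the error stays bounded away from zero along a sequence of times, uniformly in $N$.

\begin{enumerate}
\item \emph{No spectral gap.} Take $M=\mathrm{Id}$, $G=1$, $\gamma_0=\mu$ uniform, and multinomial selection. Then $\eta_n(\{1\})=1/2$, and $z_n=\E(\eta_n^N(\{1\})-1/2)^2$ satisfies
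\[
z_n=\Big(1-\frac1N\Big)\Big(\frac n{n+1}\Big)^2z_{n-1}+\frac1{4N}.
\]
So $z_n\to1/4$. Thus (H1) cannot be dropped, and the inequality in (S) must be strict.

\item \emph{A trap.} Let $0$ be absorbing, let $M(1,\cdot)$ be uniform, and take $G(0)=2$, $G(1)=8$ and $\gamma_0=\mu=\delta_1$. Conditions (H1) and (H2) hold with $V=1$, $\lambda=4$ and $h(0)=0$, and $\eta_n(\{1\})\to1/3$. Since $u_n^N\le2^{-n}$, almost surely only finitely many particles are drawn from $\bmu$. At each step all particles move to $0$ with conditional probability at least $4^{-N}$. Hence $\eta_n^N=\delta_0$ for all large $n$, almost surely. So (H3) cannot be dropped.

\item \emph{Sparse births.} Let $M(x,\cdot)$ be uniform for both states, and take $G(0)=1/2$ and $G(1)=3/2$. Let $\mu_n=\frac14\delta_0+\frac34\delta_1$ if $n$ is a square, and $\mu_n=0$ otherwise. Then (M) holds and $Q_{p,n}1=G$ for $p<n$, so the model is nondegenerate. Along the squares, $u_n\to0$ while $u_n(\epsilon)\to1$ for every $\epsilon>0$. Therefore $\omega(0+)=1$, and Theorem~\ref{t3} gives $\inf_Ne_N>0$, although $M$ forgets its starting point in one step.
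\end{enumerate}

\begin{thebibliography}{99}
\bibitem{bdd} J. B\'erard, P. Del Moral and A. Doucet. A lognormal central limit theorem for particle approximations of normalizing constants. arXiv:1307.0181.
\bibitem{cdm} M. Caffarel, P. Del Moral and L. de Montella. On the mathematical foundations of diffusion Monte Carlo. arXiv:2402.04642.
\bibitem{cddp} F. Caron, P. Del Moral, A. Doucet and M. Pace. Particle approximation of the intensity measures of a spatial branching point process arising in multi-target tracking. arXiv:1012.5360.
\bibitem{cdpv} F. Caron, P. Del Moral, M. Pace and B.-N. Vo. On the stability and the approximation of branching distribution flows, with applications to nonlinear multiple target filtering. arXiv:1009.1845.
\bibitem{cdj} H. P. Chan, P. Del Moral and A. Jasra. A sharp first order analysis of Feynman--Kac particle models. arXiv:1411.3800.
\bibitem{fk} P. Del Moral. \emph{Feynman--Kac Formulae: Genealogical and Interacting Particle Systems with Applications}. Springer, 2004.
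\bibitem{dg} P. Del Moral and M. Gerber. A perturbation theory for Feynman--Kac models and their particle interpretations. arXiv:2610.21587.
\bibitem{dmrio} P. Del Moral and E. Rio. Concentration inequalities for mean field particle models. \emph{Ann. Appl. Probab.} 21 (2011), 1017--1052.
\bibitem{dt} P. Del Moral and S. Tindel. A Berry--Esseen theorem for Feynman--Kac and interacting particle models. arXiv:math/0503522.
\bibitem{dmo} R. Douc, E. Moulines and J. Olsson. Long-term stability of sequential Monte Carlo methods under verifiable conditions. arXiv:1203.6898.
\bibitem{frs} G. Ferr\'e, M. Rousset and G. Stoltz. More on the long time stability of Feynman--Kac semigroups. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 9 (2021).
\bibitem{hm} M. Hairer and J. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}. Birkh\"auser, 2011.
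\bibitem{jr} L. Journel and M. Rousset. The particle approximation of quasi-stationary distributions: concentration bounds in the uniform case. arXiv:2412.15820.
\bibitem{mahler} R. Mahler. Multitarget Bayes filtering via first-order multitarget moments. \emph{IEEE Trans. Aerosp. Electron. Syst.} 39 (2003).
\bibitem{mcd} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press, 1989.
\bibitem{whiteley} N. Whiteley. Stability properties of some particle filters. arXiv:1109.6779.
\end{thebibliography}

\end{document}
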